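\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\um}{\underline m}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\title{Kernel estimation of the spectral density of sample covariance matrices: The exact bandwidth condition under finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

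\begin{abstract}
We show that the kernel estimator of the limiting spectral density of a sample covariance matrix, with bandwidth $h\to0$, is locally uniformly consistent on $(0,\infty)$ if and only if $nh/\sqrt{\log n}\to\infty$. The entries need only have finite variance. The population matrices may be singular or unbounded, and nothing is assumed about the edges of the limiting spectrum.
\end{abstract}

\section{Introduction}

Let $X_n=(X_{i\mu})$ be a $p\times n$ matrix of i.i.d.\ real random variables whose law does not depend on $n$, and let $T_n$ be a nonrandom real symmetric nonnegative definite $p\times p$ matrix. The sample covariance matrix and its companion are
\[
A_n=\frac1nT_n^{1/2}X_nX_n^TT_n^{1/2},\qquad
\underline A_n=\frac1nX_n^TT_nX_n .
\]
They have the same nonzero eigenvalues. Write $F^A$ for the empirical distribution of the eigenvalues of $A$. Our only assumptions on the model are
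\begin{equation}\label{model}
EX_{11}=0,\quad EX_{11}^2=1,\quad c_n=p/n\to c\in(0,\infty),\quad H_n=F^{T_n}\to H\ \text{weakly},
\end{equation}
where $H$ is a probability distribution other than the point mass at zero.

Under \eqref{model}, $F^{A_n}$ converges weakly, with probability one, to a nonrandom distribution $F_{c,H}$; see Mar\v cenko and Pastur \cite{MP} and Silverstein \cite{S}. For $z$ in the upper half-plane $\C^+$, the Stieltjes transform $\um_n(z)=n^{-1}\tr(\underline A_n-z)^{-1}$ tends to the unique solution $\um=\um(z)\in\C^+$ of
\begin{equation}\label{MPeq}
z=-\frac1{\um}+c\int\frac{s\,dH(s)}{1+s\um}.
\end{equation}
Silverstein and Choi \cite{SC} proved that $\um$ extends continuously to $\C^+\cup(0,\infty)$, and that $F_{c,H}$ has a continuous density $f=f_{c,H}$ on $(0,\infty)$, with $\pi cf(x)=\Im\um(x)$.

Since $H$ is unknown in practice, Jing, Pan, Shao and Zhou \cite{JPSZ} proposed to estimate $f$ by smoothing $F^{A_n}$ with a kernel of bandwidth $h$. Their Theorem 1 gives uniform consistency in probability on the support of $F_{c,H}$, which is assumed to be one interval in $(0,\infty)$. It requires $nh^{5/2}\to\infty$, $EX_{11}^{16}<\infty$, $c<1$, and positive definite $T_n$ of bounded norm. They conjectured that four moments suffice. Pan, Shao and Zhou \cite{PSZ} obtained a central limit theorem under further conditions.

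Smaller bandwidths can be reached through local laws. The law of Knowles and Yin \cite{KY} gives consistency for $h\ge n^{-1+\eps}$, and it was extended to dependent coordinates by Fan, Ma, Paquette and Wang \cite{FMPW} and by Ma and Misiakiewicz \cite{MM}. These results come with sharp polynomial rates. In the present model they require moments of all orders, bounded $T_n$ and regularity of the part of the spectrum under study. For Wigner matrices, Aggarwal \cite{A} proved a bulk local law with $2+\eps$ moments. For $\beta$-ensembles, Bourgade, Mody and Pain \cite{BMP} proved a local law with no logarithmic loss.

In this paper we determine exactly which bandwidths give uniform consistency, assuming nothing beyond \eqref{model}.

\section{Methodology and main results}

Let $K$ be a real function of bounded variation on $\R$ such that
\begin{equation}\label{kernel}
\int|K(u)|\,du<\infty,\qquad\int K(u)\,du=1,\qquad\lim_{|u|\to\infty}uK(u)=0 .
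\end{equation}
This class contains the kernels of \cite{JPSZ}, as well as the uniform kernel. The estimator is
\[
f_{n,h}(x)=\frac1h\int K\Bigl(\frac{x-y}h\Bigr)\,dF^{A_n}(y).
\]
Throughout, \eqref{model} and \eqref{kernel} are in force, $J\subset(0,\infty)$ is a compact interval of positive length, and
\[
h_n^*=\frac{\sqrt{\log n}}n .
\]

\begin{theorem}\label{t1}
For all $\eps,d>0$ there are $\kappa,h_0>0$ such that, for all large $n$,
\[
P\Bigl(\sup_{\kappa h_n^*\le h\le h_0}\ \sup_{x\in J}|f_{n,h}(x)-f(x)|>\eps\Bigr)\le n^{-d}.
\]
\end{theorem}

The scale $h_n^*$ cannot be lowered for any kernel, entry law or sequence of population matrices.

\begin{theorem}\label{t2}
Suppose that $f$ does not vanish identically on $J$. For every $\kappa_0>0$ there is $\eps>0$ such that
\[
P\Bigl(\inf_{0<h\le\kappa_0h_n^*}\ \sup_{x\in J}|f_{n,h}(x)-f(x)|\ge\eps\Bigr)\to1 .
\]
\end{theorem}

The two theorems and the Borel--Cantelli lemma give the following.

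\begin{corollary}\label{c1}
Let $h=h(n)\to0$. If $nh/\sqrt{\log n}\to\infty$, then $\sup_J|f_{n,h}-f|\to0$ almost surely. If $f$ does not vanish identically on $J$, this condition on $h$ is also necessary, even for convergence in probability.
\end{corollary}

\begin{remark}
Corollary \ref{c1} contains Theorems 1 and 2 of \cite{JPSZ}. It proves the conjecture in their Remark 1, with two moments in place of four. The interval $J$ may contain edges, cusps and gaps of the support. It cannot in general reach the origin, where $F_{c,H}$ may have an atom or an unbounded density. We do not treat unbounded $J$.
\end{remark}

Both theorems rest on estimates for
\[
\Delta(x,\eta)=\Im\um_n(x+\ii\eta)-\pi cf(x).
\]

\begin{theorem}\label{t3}
\textup{(i)} For all $\eps,d>0$ there are $M,\alpha>0$ such that, for $x\in J$ and $1\le n\eta\le\log n$,
\[
P(|\Delta(x,\eta)|>\eps)\le M\bigl(e^{-\alpha(n\eta)^2}+n^{-d}\bigr).
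\]
\textup{(ii)} If $f>0$ on $J$, there is $\alpha>0$ such that, for every sufficiently large fixed $\kappa$,
\[
P\Bigl(\sup_{x\in J}|\Delta(x,\kappa h_n^*)|\ge\alpha\kappa^{-2}\Bigr)\to1 .
\]
\end{theorem}

Part (i) also shows that the logarithm is needed only for the supremum over $x$.

\begin{corollary}\label{c2}
If $h\to0$ and $nh\to\infty$, then $\sup_{x\in J}E|f_{n,h}(x)-f(x)|\to0$.
\end{corollary}

\section{Applications}

Consider first a bandwidth $\hat h$ computed from the data. Theorem \ref{t1} is uniform in $h$. Hence $\sup_J|f_{n,\hat h}-f|\to0$ in probability whenever $\hat h\to0$ and $\hat h/h_n^*\to\infty$ in probability. By Theorem \ref{t2}, no rule with $\hat h=O_P(h_n^*)$ is uniformly consistent on an interval where $f$ is positive. For an i.i.d.\ sample, the corresponding consistency theorem asks for bandwidths much larger than $(\log n)/n$; see Einmahl and Mason \cite{EM}.

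A second application concerns spacings. Suppose that $f>0$ on $J$, and apply Theorem \ref{t1} with the uniform kernel and $\eps=\frac12\min_Jf$. Almost surely, for large $n$, every subinterval of $J$ of length $\kappa h_n^*$ contains an eigenvalue of $A_n$. The largest spacing in $J$ is therefore $O(\sqrt{\log n}/n)$. This is the order found by Ben Arous and Bourgade \cite{BB} for the Gaussian unitary ensemble.

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

From now on $M$ and $\alpha$ denote large and small positive constants, which may change between occurrences. They never depend on $n$, $x$, $\eta$ or $h$.

Put $k_h(u)=h^{-1}k(u/h)$ for any function $k$. Let $\rho(u)=\pi^{-1}(1+u^2)^{-1}$, let $\nu$ be the measure $dF^{A_n}$, and set $g_\eta=\rho_\eta*\nu$. Uniformly on $J$,
\[
\pi c_ng_\eta(x)=\Im\um_n(x+\ii\eta)+O(\eta).
\]
The function $\um_n(x+\ii\eta)$ is $\eta^{-2}$-Lipschitz in $x$. Apply Theorem \ref{t3}(i) on a grid of mesh $n^{-3}$. Given $J,\eps,d$, we obtain, for every large fixed $\kappa$ and all large $n$,
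\begin{equation}\label{unif}
P\Bigl(\sup_J|g_\eta-f|>\eps\Bigr)\le n^{-d},\qquad\eta=\kappa h_n^* .
\end{equation}

\subsection{Proof of Theorem \ref{t1}}

Let $J'\subset(0,\infty)$ be a compact interval containing $J$ in its interior.

\begin{lemma}\label{smooth}
There are nonrandom functions $r_1,r_2$, tending to zero at zero, with the following property. For $x\in J$ and $0<\eta\le h$, there are nonrandom $y_l\in J'$ and $a_l\ge0$ with $\sum_la_l\le r_2(\eta/h)$ and
\[
|f_{n,h}(x)-f(x)|\le\int_{J'}|K_h(x-y)|\,|g_\eta(y)-f(y)|\,dy+\sum_la_lg_\eta(y_l)+r_1(h).
\]
\end{lemma}

\begin{proof}
Let $s=\eta/h$ and $k=K-K*\rho_s$, so that $f_{n,h}=K_h*g_\eta+k_h*\nu$. Since
\[
|K*\rho_s(u)|\le\sup_{|t|\ge|u|/2}|K(t)|+\|K\|_1\rho_s(u/2),
\]
we have $uk(u)\to0$ as $|u|\to\infty$, uniformly in $s\le1$. Both $\nu$ and $g_\eta$ have mass one, so the contributions of $\R\setminus J'$ to the two convolutions tend to zero with $h$. Also $\int_{J'}K_h(x-y)f(y)\,dy\to f(x)$ uniformly on $J$.

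Cover $J'$ by disjoint intervals $J_l=[y_l,y_l+\eta)$ with $y_l\in J'$. Then $\nu(J_l)\le2\pi\eta g_\eta(y_l)$, and we take $a_l=2\pi\eta\sup_{y\in J_l}|k_h(x-y)|$. With $\mathrm{TV}$ denoting total variation,
\[
\sum_la_l\le2\pi\bigl(\|K-K*\rho_s\|_1+2s\,\mathrm{TV}(K)\bigr),
\]
which tends to zero with $s$.
\end{proof}

By \eqref{unif}, there is $\kappa_1$ such that, for $\eta=\kappa_1h_n^*$, we have $\sup_{J'}|g_\eta-f|\le\eps/(3\|K\|_1)$ with probability at least $1-n^{-d}$. On this event, each of the three terms in Lemma \ref{smooth} is at most $\eps/3$ for all $h\in[\kappa h_n^*,h_0]$, provided $\kappa/\kappa_1$ is large and $h_0$ is small. This proves Theorem \ref{t1}.

\subsection{Proof of Theorem \ref{t2}}

Shrinking $J$, we may assume that $f>0$ on $J$. Let $J_0$ be its middle half, and let $\nu'$ be the restriction of $\nu$ to $J$. Take $\eta=\kappa h_n^*$, with $\kappa\ge\kappa_0$ large, and $h\le\kappa_0h_n^*$. The constants below do not depend on $\kappa$ or $\eps$, and the $o(1)$ terms are uniform in $h$. By \eqref{unif}, with probability tending to one, $g_\eta\le M$ on $J$. We work on this event, where $\rho_\eta*\nu'\le M$ on all of $\R$.

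Choose a Schwartz function $\vartheta$ whose Fourier transform equals one near zero and has compact support in $\{\hat K\ne0\}$. By Wiener's lemma, $\vartheta=\psi*K$ for some $\psi\in L^1$, and $\int\psi=1$. Thus
\begin{equation}\label{wiener}
\rho_\eta*\nu'=\psi_h*(\rho_\eta*K_h*\nu')+(\rho_\eta-\rho_\eta*\vartheta_h)*\nu' .
\end{equation}
The Fourier transform of $\rho-\rho*\vartheta_{h/\eta}$ is $e^{-|s|}(1-\hat\vartheta(sh/\eta))$, which vanishes for $|s|\le\alpha\kappa$. It and its second derivative have $L^1$ norms at most $Me^{-\alpha\kappa}$. Hence $|\rho-\rho*\vartheta_{h/\eta}|\le Me^{-\alpha\kappa}\rho$, and the last term of \eqref{wiener} is bounded by $Me^{-\alpha\kappa}$.

Suppose that $\sup_J|f_{n,h}-f|\le\eps$ for some such $h$. On compact subsets of the interior of $J$, we have $K_h*\nu'=f_{n,h}+o(1)$, by \eqref{kernel}. As $\|K_h*\nu'\|_1\le\|K\|_1$, the function $\rho_\eta*K_h*\nu'$ is within $\eps+o(1)$ of $f$ on such sets. It is also bounded by $M\|K\|_1$ on $\R$. The first term on the right of \eqref{wiener} is therefore within $\|\psi\|_1\eps+o(1)$ of $f$ on $J_0$. Finally, $g_\eta=\rho_\eta*\nu'+o(1)$ on $J_0$, so
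\[
\sup_{x\in J_0}|\Delta(x,\eta)|\le M\eps+Me^{-\alpha\kappa}+o(1).
\]
Choose $\kappa$ large and then $\eps$ small. By Theorem \ref{t3}(ii) on $J_0$, the probability of this inequality tends to zero. This proves Theorem \ref{t2}.

\subsection{Proof of Corollary \ref{c2}}

Choose $\eta$ with $n\eta\to\infty$, $n\eta\le\log n$ and $\eta/h\to0$. For $s\ge1$ we have $g_\eta\le sg_{\eta'}$, where $\eta'=\min(s\eta,n^{-1}\log n)$. Theorem \ref{t3}(i) gives $P(g_\eta(y)>Ms)\le M(e^{-\alpha s^2}+n^{-3})$ on $J'$. Since $g_\eta\le n$, it follows that $Eg_\eta(y)^2\le M$. Another use of Theorem \ref{t3}(i) yields $\sup_{J'}E|g_\eta-f|\to0$. Now take expectations in Lemma \ref{smooth}.

\section{Proof of Theorem \ref{t3}}

\subsection{Summary of argument}

We use the linearization of \cite{KY} and condition on the large entries, as in \cite{A}. Near an edge or an outlier, the entries of the resolvent need not be bounded. The main observation is that bounds are needed only when the \emph{empirical} density is not small. In that case many eigenvalues lie nearby, and a Schur complement argument in the manner of Erd\H os, Schlein and Yau \cite{ESY} applies. Its input is that approximate null vectors of the linearization are incompressible, in the sense of Rudelson and Vershynin \cite{RV}.

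Integration by parts then gives Gaussian tails for the error in a self-consistent equation which retains the large entries. Compare the cumulant method of \cite{HKR} and the loop equations of \cite{BMP}. It follows that the empirical density is very small, very large or nearly correct, and a continuity argument excludes the wrong alternatives. For part (ii), the same identity is tested against exponential weights, as in Chatterjee's proof \cite{C} of the Sudakov--Fernique inequality.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-d})$ for every $d$, uniformly in the parameters. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm tr}$ for the operator, Frobenius and trace norms, and $\Pi_\cV$ for the orthogonal projection onto $\cV$. Always $n$ is large, and
\[
z=x+\ii\eta,\qquad x\in J,\qquad\ell=n\eta\in[1,\log n].
\]

We may assume that $T_n$ is invertible. Indeed, adding a sufficiently small positive multiple of $I$ preserves \eqref{model} and, w.o.p., changes $\um_n$ by at most $1/n$ on $\{\Im z\ge1/n\}$. Put $Y=n^{-1/2}X_n$, $R_1=T_n^{-1}$ and $R_2=xI$. Let $\Pi_1,\Pi_2$ be the projections onto the two blocks of $\R^p\oplus\R^n$, whose indices are denoted by $i$ and $\mu$, respectively. Define
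\[
Q_x=\begin{pmatrix}-R_1&Y\\Y^T&-R_2\end{pmatrix},\qquad
G=(Q_x-\ii\eta\Pi_2)^{-1},\qquad m_a=\frac1n\tr\Pi_aG\quad(a=1,2).
\]
The matrix $G$ is symmetric, with blocks
\begin{equation}\label{blocks}
G^{11}=zT_n^{1/2}(A_n-z)^{-1}T_n^{1/2},\qquad G^{12}=T_nYG^{22},\qquad G^{22}=(\underline A_n-z)^{-1}.
\end{equation}
Thus $m_2=\um_n(z)$. Moreover,
\begin{equation}\label{ward}
\Im y^*Gy=\eta\|\Pi_2Gy\|^2,\qquad\Im m_a=\frac\eta n\|\Pi_aG\Pi_2\|_F^2 .
\end{equation}

\subsection{Truncation}

For $b\ge2$, let $\cL=\{(i,\mu):|X_{i\mu}|>b\}$, and let $\cF$ be generated by the variables $X_{i\mu}1(|X_{i\mu}|>b)$. Set
\[
B=E(Y\mid\cF),\qquad W=Y-B,\qquad\cW=\begin{pmatrix}0&W\\W^T&0\end{pmatrix}.
\]
Given $\cF$, the entries of $W$ are independent, centered and bounded by $\tau=2b/\sqrt n$. They vanish on $\cL$ and have variance $\sigma^2/n$ elsewhere, where $\sigma^2=\sigma^2(b)\to1$ as $b\to\infty$.

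\begin{lemma}\label{trunc}
Let $b$ be fixed or equal to $n^{1/4}$, and fix $\eps\in(0,1)$. The following hold w.o.p., with $M$ independent of $\eps$.
\begin{enumerate}
\item[(a)] Each row and each column contains at most $2(p+n)/b^2$ elements of $\cL$.
\item[(b)] $\|W\|\le M$.
\item[(c)] $B=B_1+B_2$, with $\cF$-measurable terms, $\operatorname{rank}B_1\le\eps n$ and $\|B_2\|\le M\eps^{-1/2}$. If $b=n^{1/4}$, one can achieve $\|B_2\|\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the Chebyshev and Chernoff inequalities.

For (b), we apply to $\cW$, given $\cF$, the following bound \cite[Corollary 3.12 and Remark 3.13]{BvH}. Suppose that a symmetric matrix of order $q$ has independent centered entries bounded by $\tau$, and that the variances in each row sum to at most $s^2$. Then its norm exceeds $Ms+t$ with probability at most $qe^{-\alpha t^2/\tau^2}$, for universal $M$ and $\alpha$.

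For (c), the number of entries with $|X_{i\mu}|>\sqrt n$ has mean $o(n)$, so it is at most $\eps n/2$ w.o.p. Put these entries into $B_1$. The remainder $B'$ has independent entries bounded by one. We have $E\|B'\|_F^2\le p$, and $E\|B'\|_F^2=o(n)$ if $b=n^{1/4}$. By Chernoff's inequality, w.o.p.\ $\|B'\|_F^2\le2p$, and $\|B'\|_F^2\le\eps^3n/2$ in the second case. Move the leading $\lfloor\eps n/2\rfloor$ terms of the singular value decomposition of $B'$ into $B_1$.
\end{proof}

\subsection{A bound for approximate null vectors}

\begin{lemma}\label{geom}
There is $M$ such that w.o.p., for all $x\in J$ and $w=(v,u)\in\R^p\oplus\R^n$,
\begin{equation}\label{inc}
\|w\|\le M\bigl(\|Q_xw\|+n^{-1/2}\min(\|v\|_1,\|u\|_1)\bigr).
\end{equation}
The same holds for all the principal minors obtained by deleting one index from each block.
\end{lemma}

\begin{proof}
By \eqref{model}, each of $R_1,R_2$ has two properties. At least $\beta n$ of its eigenvalues are at most $1/\beta$, for a fixed $\beta>0$. For each $\eps>0$, at most $\eps n$ of its eigenvalues are below a constant $\beta_\eps>0$. We take $J\subset[\beta_\eps,1/\beta]$. By interlacing, the minors have these properties too, so the proof below applies to them.

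Fix $b$ so large that $\sigma^2\ge1/2$ and $2(p+n)/b^2\le\beta n/4$. Apply Lemma \ref{trunc} with a small $\eps\le\beta/6$, and put $Y'=W+B_2$. Then $\|Y'\|\le M\eps^{-1/2}$ w.o.p. Let $\Pi$ be the spectral projection of $R_1$ for $[0,1/\beta]$, and $\Pi'$ that of $R_2$ for $[\beta_\eps,\infty)$. For a set $S$ of $\lfloor\eps n\rfloor$ row indices, define
\[
\cU=\ker\Pi'+R_2^{-1}\Pi'\bigl(Y^T\R^S+\ran B_1^T\bigr),\qquad
\cV=\ran\Pi\cap\bigl(\R^S+R_1\R^S+\ran B_1\bigr)^\perp .
\]
Then $\dim\cU\le3\eps n$ and $\dim\cV\ge\beta n/2$. These spaces do not depend on $x$, and they are determined by $\cF$ and the rows in $S$.

Condition on this information, assuming (a) and (c) of Lemma \ref{trunc}. The matrix $\Pi_\cV W$ involves only rows outside $S$. For a unit vector $u'\in\cU$, the conditional mean of $\|\Pi_\cV Y'u'\|^2$ is therefore at least
\[
\frac{\sigma^2}n\sum_\mu(u'_\mu)^2\sum_{i:(i,\mu)\notin\cL}(\Pi_\cV)_{ii}\ge\frac\beta8 .
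\]
Talagrand's inequality \cite{T} states that a convex $1$-Lipschitz function of independent variables bounded by $\tau$ differs from its median by more than $t$ with probability at most $4e^{-t^2/(16\tau^2)}$. Hence $\|\Pi_\cV Y'u'\|\le\sqrt\beta/4$ has conditional probability at most $e^{-\alpha n}$, where $\alpha$ does not depend on $\eps$. Take a union bound over $S$ and over an $\alpha\sqrt\eps$-net of the unit sphere of $\cU$. There are at most $(M/\eps)^{4\eps n}$ terms. Fixing $\eps$ small, we conclude that w.o.p.
\begin{equation}\label{net}
\|\Pi_\cV Y'u'\|\ge\tfrac18\sqrt\beta\,\|u'\|\qquad\text{for all $S$ and all }u'\in\cU .
\end{equation}

Now let $Q_xw=(y_1,y_2)$, and let $S$ carry the $\lfloor\eps n\rfloor$ coordinates of $v$ of largest modulus. Put $r=\|Q_xw\|+n^{-1/2}\|v\|_1$. Then $\|v_{S^c}\|\le\|v\|_1/\sqrt{|S|}\le Mr$. The identity
\[
R_2u=Y^Tv_S+B_1^Tv_{S^c}+Y'^Tv_{S^c}-y_2
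\]
shows that $u$ is within $Mr$ of $\cU$. Also,
\[
\Pi_\cV Y'u=\Pi_\cV Yu=\Pi_\cV R_1v_{S^c}+\Pi_\cV y_1
\]
has norm at most $Mr$. So \eqref{net} gives
\[
\|u\|\le M(\|Q_xw\|+n^{-1/2}\|v\|_1).
\]
Exchanging the two blocks gives the same inequality with $u$ and $v$ interchanged; the corresponding subspaces again do not depend on $x$. Since $\|\cdot\|_1\le M\sqrt n\|\cdot\|$, the two inequalities imply \eqref{inc}.
\end{proof}

On the event \eqref{inc}, we have $\|w\|\le M(\|Q_xw\|+\|\Pi_aw\|)$ for $a=1,2$ and all complex $w$. Take $w=Gy$, so that $Q_xw=y+\ii\eta\Pi_2w$. This gives $\|Gy\|\le M(\|y\|+\|\Pi_aGy\|)$. Together with \eqref{ward}, it yields
\begin{gather}
\|Gy\|^2\le M(\|y\|^2+\eta^{-1}\Im y^*Gy),\qquad\|G\|\le M/\eta,\label{G1}\\
\Im m_1+\Im m_2\le M(\eta+\min_a\Im m_a),\qquad
\|G\|_F^2\le\frac{Mn}\eta(\eta+\Im m_2).\label{G2}
\end{gather}
For \eqref{G2}, sum the squared inequalities over the coordinate vectors of the second block, and then over all coordinate vectors.

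Replacing $R_1$ by $R_1+n^{-10}I$ preserves \eqref{model}. By \eqref{G1} and the resolvent identity, w.o.p.\ it changes $G$ by $O(n^{-8})$, simultaneously for all $z$ under consideration. We may thus assume that $\|T_n\|\le n^{10}$. Then \eqref{blocks} gives
\begin{equation}\label{crude}
\|G\|\le Mn^{11}\qquad\text{for every value of }Y .
\end{equation}

\subsection{Bounds for the entries of $G$}

Put $\delta=1/100$. For $S=\{i,\mu\}$, let $G_{SS}$ be the corresponding $2\times2$ submatrix.

\begin{lemma}\label{entries}
Given $\gamma,d>0$, there is $\ell_0$ such that, for each $z$ with $\ell\ge\ell_0$, the following holds with probability $1-O(n^{-d})$. We have $\|G\|_{\rm tr}\le n^{1+\delta}$, and
\[
\Im m_2\ge\gamma/2\quad\Longrightarrow\quad\max_S\|G_{SS}\|\le n^\delta .
\]
\end{lemma}

\begin{proof}
Let $s_0>0$ be a small constant. Fix $\omega\in(0,1/4)$ and $d'>0$, and put $r=n^{-1+\omega}$. We claim that there is an integer $k$ with the following property. For each $|s|\le s_0$ and $\eta'\in[1/n,r]$, with probability $1-O(n^{-d'})$, if $Q_x$ has at least $k+3$ eigenvalues in $[s-r,s+r]$, then
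\begin{equation}\label{claim}
\max_S\bigl\|\bigl((Q_x-s-\ii\eta')^{-1}\bigr)_{SS}\bigr\|\le4n^{4\omega}.
\end{equation}

Fix $S=\{i,\mu\}$, and let $Q'$ be the minor with $S$ deleted. Let $q_i,q_\mu$ be the deleted columns, without their entries in $S$. These three objects are independent. By interlacing, it suffices to consider $Q'$ having at least $k+1$ eigenvalues in $[s-r,s+r]$. Let $\cE$ be spanned by $k+1$ corresponding orthonormal eigenvectors. As $s_0$ is small, Lemma \ref{geom} for $Q'$ shows that, w.o.p., every unit vector $(v,u)\in\cE$ has $\|v\|_1,\|u\|_1\ge\alpha\sqrt n$. The coordinates of $u$ of modulus above $2/(\alpha\sqrt n)$ contribute at most $\alpha\sqrt n/2$ to $\|u\|_1$. Consequently,
\begin{equation}\label{spread}
\sum_\lambda u_\lambda^2\,1\bigl(|u_\lambda|\le2/(\alpha\sqrt n)\bigr)\ge\alpha^2/4 .
\end{equation}

Condition on such a $Q'$ and on $q_\mu$. Choose a $k$-dimensional subspace $\cE'\subset\cE\cap q_\mu^\perp$, and let $g$ be a standard Gaussian vector in $\cE'$. The first block of $q_i$ is nonrandom, and the second is part of a row of $Y$. If $\phi$ is the characteristic function of $X_{11}$, then
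\[
P\bigl(\|\Pi_{\cE'}q_i\|\le n^{-1/2-\omega}\bigr)
\le e^{1/2}E\exp\bigl(-\tfrac12n^{1+2\omega}\|\Pi_{\cE'}q_i\|^2\bigr)
\le e^{1/2}E\prod_\lambda|\phi(n^\omega g_\lambda)|,
\]
where $\lambda$ runs over the second block. Near zero, $|\phi(t)|\le e^{-t^2/4}$. By \eqref{spread}, the product is at most $\exp(-\alpha n^{2\omega}\|g\|^2)$ when $\|g\|\le n^{1/4}$. The probability is therefore $O(n^{-\omega k})$.

The same holds with $i$ and $\mu$ exchanged. Outside the exceptional events, each of $\Pi_\cE q_i,\Pi_\cE q_\mu$ is at distance at least $n^{-1/2-\omega}$ from the span of the other. Their Gram matrix is then at least $\frac12n^{-1-2\omega}I$. By Schur's formula, minus the imaginary part of the inverse of the block in \eqref{claim} is
\[
\eta'I+(q_i,q_\mu)^T\,\Im(Q'-s-\ii\eta')^{-1}(q_i,q_\mu)
\succeq\frac{\eta'}{2r^2}\cdot\frac{n^{-1-2\omega}}2I\succeq\frac{n^{-4\omega}}4I .
\]
Taking $k$ large and summing over $S$ proves the claim.

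Apply it with $\omega=\delta/25$ and $\eta'=r$, on a grid of values of $s$ of mesh $r$. The number of eigenvalues in $[s-r,s+r]$ is at most $2r\Im\tr(Q_x-s-\ii r)^{-1}$. So every such interval contains at most $Mn^{5\omega}$ eigenvalues. For $G_*=(Q_x-\ii\eta)^{-1}$, this gives
\[
\|G_*\|_{\rm tr}\le Mn+Mn^{5\omega}(\eta^{-1}+r^{-1}\log n)\le Mn^{1+5\omega}.
\]
The resolvent identity gives
\begin{equation}\label{transfer}
G=G_*(I-\ii\eta\Pi_1G)=G_*-\ii\eta G_*\Pi_1(I-\ii\eta G\Pi_1)G_* .
\end{equation}
Since $\eta\|G\|\le M$, the trace norm bound follows.

Let $k'$ be the number of eigenvalues of $Q_x$ of modulus at most $n^{-1+6\omega}$. By \eqref{ward} and \eqref{transfer},
\[
\Im m_2\le\frac{M\eta}n\|G_*\|_F^2\le\frac{Mk'}\ell+\frac{M\eta}{n^{6\omega}}\|G_*\|_{\rm tr}\le\frac{Mk'}\ell+o(1).
\]
If $\Im m_2\ge\gamma/2$ and $\ell_0$ is large, we may therefore use the claim with $6\omega$, $s=0$ and $\eta'=\eta$. It gives $\|(G_*)_{SS}\|\le4n^{24\omega}$. Finally, $\eta\|G_*e_j\|^2=\Im(G_*)_{jj}$ for every coordinate vector $e_j$. So \eqref{transfer} yields $\|G_{SS}\|\le Mn^{24\omega}\le n^\delta$.
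\end{proof}

\subsection{Integration by parts}

From here on $b=n^{1/4}$, so $\tau=2n^{-1/4}$ and $\sigma^2\to1$. Write $m=(m_1,m_2)$. For $\zeta\in(\C^+)^2$, put
\[
\Sigma(\zeta)=\sigma^2(\zeta_2\Pi_1+\zeta_1\Pi_2),\qquad
N(\zeta)=\bigl(Q_x-\cW-\ii\eta\Pi_2-\Sigma(\zeta)\bigr)^{-1}.
\]
The function $N$ is holomorphic and $\cF$-measurable, and
\begin{equation}\label{Neq}
\|N(\zeta)\|\le\frac1{\sigma^2\min_a\Im\zeta_a},\qquad N(m)-G=N(m)(\cW+\Sigma(m))G .
\end{equation}

Fix $\gamma\in(0,1)$. Let $\chi:\C^2\to[0,1]$ be smooth with bounded derivatives, and zero unless $\gamma\le\Im\zeta_a\le1/\gamma$ for $a=1,2$. For a matrix function $D$, define
\[
\xi=\Re\frac1n\tr\bigl[D(m)(\cW+\Sigma(m))G\bigr],\qquad
\varphi=\frac{\chi(m)}{\sqrt{1+\xi^2}},\qquad Z=\varphi\xi .
\]
Expressions with a factor $\varphi$ are set to zero when $\chi(m)=0$. Two choices will be used.
\begin{enumerate}
\item[(I)] $D=\Pi_aN$ or $-\ii\Pi_aN$. By \eqref{Neq}, $\xi$ is the real or imaginary part of $n^{-1}\tr\Pi_aN(m)-m_a$.
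\item[(II)] $D=I$, and $\chi$ has compact support. Then $\xi=\Re(m_0+2\sigma^2m_1m_2)$, where $m_0=n^{-1}\tr\cW G$.
\end{enumerate}
In both cases $|Z|\le1$. Given $\cF$, both $\varphi$ and $Z$ are functions of $(m_0,m_1,m_2)$ whose derivatives of order at most two are bounded uniformly in $n$, $z$ and $B$. With $\partial_{i\mu}=\partial/\partial W_{i\mu}$ and $D=D(m)$, set
\[
V_{i\mu}=\Re\bigl[(GD)_{i\mu}+(GD)_{\mu i}\bigr],\qquad
\Gamma(\Psi)=\frac{\sigma^2\varphi}{n^2}\sum_{i,\mu}V_{i\mu}\partial_{i\mu}\Psi .
\]

Let $\Omega_z$ be the event on which Lemma \ref{trunc}(a),(b), inequality \eqref{inc} and the conclusions of Lemma \ref{entries} hold. Let $\Omega_z^*=\Omega_z\cap\{\gamma/2\le\Im m_2\le2/\gamma\}$. We record two estimates on $\Omega_z^*$. First, $\|G\|_F^2\le Mn/\eta$, and
\[
\partial_{i\mu}m_a=-\frac2n(G\Pi_aG)_{i\mu}\quad(a=1,2),\qquad
\partial_{i\mu}m_0=\frac2n(G-G\cW G)_{i\mu}.
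\]
By \eqref{G1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Gam}
\Bigl(\sum_{i,\mu}|\partial_{i\mu}m_a|^2\Bigr)^{1/2}\le\frac M\ell\sqrt{\frac n\eta}\quad(a=0,1,2),\qquad
|\Gamma(\varphi)|+|\Gamma(Z)|\le\frac M{\ell^2}.
\end{equation}

Second, fix $S=\{i,\mu\}$, and let $W^t$ be $W$ with the entry $W_{i\mu}$ replaced by $t\in[-\tau,\tau]$. The rows of the resolvent indexed by $S$ satisfy
\begin{equation}\label{rows}
G(W^t)_{S\cdot}=\Bigl(I+(t-W_{i\mu})G_{SS}\begin{pmatrix}0&1\\1&0\end{pmatrix}\Bigr)^{-1}G_{S\cdot}.
\end{equation}
Here $\|G_{SS}\|\le n^\delta$, so the inverse has norm at most two. Also $\|G_{S\cdot}\|^2\le Mn^{1+\delta}$, by \eqref{G1}. Differentiating the resolvent, we get
\begin{equation}\label{der}
\sup_{|t|\le\tau}|\partial_{i\mu}^km_a(W^t)|\le Mn^{k\delta}\qquad(a=0,1,2;\ k=1,2).
\end{equation}
In particular, $|m_a(W^t)-m_a(W)|\le Mn^{\delta-1/4}$.

\begin{lemma}\label{stein}
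Let $\ell\ge4\pi/\gamma$. Let $\Psi$ be a smooth real function of $W$, possibly depending on $B$, with $|\partial_{i\mu}^k\Psi|\le n^{d_0}$ for $k\le2$ whenever all entries of $W$ lie in $[-\tau,\tau]$. Let $\Omega\subset\Omega_z$ be an event and $\Phi\ge0$ a random variable such that, on $\Omega\cap\Omega_z^*$,
\[
\sup_{|t|\le\tau}|\partial_{i\mu}^k\Psi(W^t)|\le2n^{2k\delta}\Phi\qquad\text{for all $i,\mu$ and }k=0,1,2 .
\]
Then, with $M$ independent of $\Psi$, $\Phi$, $\Omega$ and $d_0$,
\[
\bigl|E\bigl[1_\Omega(Z\Psi-\Gamma(\Psi))\bigr]\bigr|\le M\ell^{-1}E\Phi+n^{d_0+100}P(\Omega^c).
\]
\end{lemma}

\begin{proof}
Put $g_{i\mu}=\varphi V_{i\mu}\Psi$. Then
\begin{equation}\label{expand}
Z\Psi=\frac1n\sum_{i,\mu}W_{i\mu}g_{i\mu}+\varphi\Psi\,\Re\frac1n\tr\bigl(\Sigma(m)GD\bigr).
\end{equation}
Taylor's formula in $W_{i\mu}$, given $\cF$ and the other entries, shows that
\begin{equation}\label{taylor}
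EW_{i\mu}g_{i\mu}=\frac{\sigma^2}nE\bigl[1_{(i,\mu)\notin\cL}\,\partial_{i\mu}g_{i\mu}\bigr]
+O\Bigl(\frac\tau nE\sup_{|t|\le\tau}|\partial^2_{i\mu}g_{i\mu}(W^t)|\Bigr).
\end{equation}
By \eqref{crude}, all contributions from $\Omega^c$ total at most $n^{d_0+100}P(\Omega^c)$. It remains to bound the integrands on $\Omega$.

Changing one entry changes $\underline A_n$ by rank at most two, and hence $m_2$ by at most $2\pi/\ell\le\gamma/2$. So $g_{i\mu}(W^t)$ vanishes for all $t$ unless $\Omega_z^*$ occurs. By \eqref{der}, it also vanishes unless $\Im m_1\ge\gamma/2$. Assume both conditions.

Let $\Lambda_{i\mu}$ be the average of $\|(GD(\zeta))_{SS}\|$ over the torus $|\zeta_a-m_a|=\gamma/4$, $a=1,2$. By Cauchy's formula, $M\Lambda_{i\mu}$ bounds $(GD(\zeta))_{SS}$ and its first two $\zeta$-derivatives at $\zeta=m(W^t)$. With \eqref{rows} and \eqref{der}, this gives
\[
\sup_{|t|\le\tau}|\partial_{i\mu}^kg_{i\mu}(W^t)|\le Mn^{2k\delta}\Lambda_{i\mu}\Phi\qquad(k=1,2).
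\]
On the torus $\|D(\zeta)\|\le M$. The moduli of the diagonal entries of $GD(\zeta)$ therefore sum to at most $M\|G\|_{\rm tr}\le Mn^{1+\delta}$, and $\|GD(\zeta)\|_F\le Mn$. Each row and column contains $O(\sqrt n)$ elements of $\cL$. Hence
\[
\sum_{i,\mu}\Lambda_{i\mu}\le Mn^{2+\delta},\qquad
\sum_{(i,\mu)\in\cL}\Lambda_{i\mu}\le M(n^{3/2+\delta}+n^{7/4}).
\]
When \eqref{taylor} is inserted into \eqref{expand}, we may thus discard the remainders and the indicators, at a total cost of $Mn^{-1/5}E\Phi$.

We are left with
\[
\frac{\sigma^2}{n^2}\sum_{i,\mu}\partial_{i\mu}g_{i\mu}
=\Gamma(\Psi)+\frac{\sigma^2\Psi}{n^2}\sum_{i,\mu}V_{i\mu}\partial_{i\mu}\varphi
+\frac{\sigma^2\varphi\Psi}{n^2}\sum_{i,\mu}\partial_{i\mu}V_{i\mu}.
\]
The middle term is $O(\ell^{-2}\Phi)$, by the first bound in \eqref{Gam}. The derivative $\partial_{i\mu}V_{i\mu}$ is the real part of
\begin{align*}
&-G_{ii}(GD)_{\mu\mu}-G_{\mu\mu}(GD)_{ii}-G_{i\mu}\bigl[(GD)_{i\mu}+(GD)_{\mu i}\bigr]\\
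&\qquad+\sum_{a=1}^2\bigl[(G\partial_{\zeta_a}D)_{i\mu}+(G\partial_{\zeta_a}D)_{\mu i}\bigr]\partial_{i\mu}m_a .
\end{align*}
After summation, the first two terms cancel the last term of \eqref{expand} exactly. The third contributes at most $Mn^{-2}\|G\|_F^2\Phi\le M\ell^{-1}\Phi$. The fourth contributes $O(\ell^{-2}\Phi)$, by \eqref{Gam}.
\end{proof}

\begin{lemma}\label{tail}
In cases \textup{(I)} and \textup{(II)} there is $\alpha_0>0$ such that, for all $t\in(0,1)$ and $d>0$,
\[
P(|Z|>t)\le M_{t,d}\bigl(e^{-\alpha_0t^2\ell^2}+n^{-d}\bigr).
\]
\end{lemma}

\begin{proof}
Let $|\theta|\le\theta_0=(2d/t)\log n$. By \eqref{crude} and \eqref{der}, Lemma \ref{stein} applies to $\Psi=\Phi=e^{\theta Z}$ and $\Omega=\Omega_z$, with $d_0$ depending on $t$ and $d$. Enlarging $M_{t,d}$, we may assume that $\ell$ exceeds any given constant. Lemmas \ref{trunc}--\ref{entries} then make $P(\Omega_z^c)$ smaller than any prescribed power of $n$. Since $e^{-\theta_0}\le\Psi\le e^{\theta_0}$, Lemma \ref{stein} and \eqref{Gam} give, for large $n$,
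\[
|EZe^{\theta Z}|\le M\bigl(|\theta|\ell^{-2}+\ell^{-1}\bigr)Ee^{\theta Z},
\]
with $M$ independent of $t$ and $d$. Integrating, $Ee^{\theta Z}\le\exp(M+M\theta^2/\ell^2)$. Now use Markov's inequality with $\theta=\pm\min\{t\ell^2/(2M),\theta_0\}$.
\end{proof}

\subsection{Convergence of the Stieltjes transform}

\begin{lemma}\label{dich}
For $\gamma\in(0,1)$ there are $\alpha>0$ and a compact set $\cK\subset(\C^+)^2$ such that, for every $d$, with probability at least $1-M_d(e^{-\alpha\ell^2}+n^{-d})$,
\begin{equation}\label{alt}
\gamma\le\Im m_2\le1/\gamma\quad\Longrightarrow\quad m\in\cK\ \text{ and }\ |m_2-\um(x)|\le\gamma .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{G2}, the hypothesis in \eqref{alt} places $\Im m_1$ and $\Im m_2$ in a fixed compact subset of $(0,\infty)$. Choose $\chi$, with a smaller parameter $\gamma$, equal to one whenever both imaginary parts lie in this set. Fix $t\in(0,1)$. By Lemma \ref{tail} in case (I), outside an event of the stated probability, the hypothesis implies
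\[
|n^{-1}\tr\Pi_aN(m)-m_a|\le t\qquad(a=1,2).
\]
By \eqref{Neq}, $m$ then lies in a fixed compact set $\cK$.

Use Lemma \ref{trunc}(c). Deleting $B_1$ from the definition of $N(m)$ changes it by a matrix of bounded norm and rank at most $2\eps n$. Deleting $B_2$ changes it by $O(\eps)$ in norm. For small $\eps$, we get
\[
\Bigl|m_1+c_n\int\frac{s\,dH_n(s)}{1+s\sigma^2m_2}\Bigr|\le2t,\qquad
\Bigl|m_2+\frac1{z+\sigma^2m_1}\Bigr|\le2t .
\]
We claim that these inequalities force $|m_2-\um(x)|\le\gamma$ if $t$ is small and $n$ is large. Otherwise, compactness and \eqref{model} produce $x\in J$ and $\zeta\in\C^+$ with $\zeta\ne\um(x)$ and
\[
x=z_0(\zeta),\qquad\text{where }\ z_0(\zeta)=-\frac1\zeta+c\int\frac{s\,dH(s)}{1+s\zeta}.
\]
The function $z_0$ is holomorphic and nonconstant on $\C^+$, hence open. So there are $\zeta_k\to\zeta$ with $z_0(\zeta_k)\in\C^+$. Uniqueness in \eqref{MPeq} gives $\zeta_k=\um(z_0(\zeta_k))\to\um(x)$, a contradiction.
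\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}\textup{(i)}]
Write $\bar f=\pi cf$ and $\bar f_\eta(x)=\Im m_2(x+\ii\eta)$. Take $\gamma<\eps/6$ with $2(\max_J\bar f+\gamma)<1/\gamma$. It suffices to establish, with the stated probability, that
\begin{equation}\label{good}
\bar f_\eta(x)\le\bar f(x)+\gamma,\qquad\text{and}\qquad
\bar f_\eta(x)\ge\bar f(x)-\gamma\ \text{ if }\bar f(x)\ge6\gamma .
\end{equation}

First let $\eta=\eta_1=n^{-1}\log n$. Apply Lemma \ref{dich}, with $\gamma/2$, on a grid of mesh $n^{-3}$. Then w.o.p., at every point of $J$ where $\gamma\le\bar f_\eta\le1/\gamma$, we have $|\bar f_\eta-\bar f|\le\gamma$. Divide $J$ into finitely many intervals $J_0$ on which $\bar f$ oscillates by at most $\gamma$. The continuous function $\bar f_\eta$ omits the values in $(\max_J\bar f+\gamma,1/\gamma]$. If $\bar f\ge6\gamma$ somewhere on $J_0$, it also omits $[\gamma,4\gamma)$ on $J_0$. So \eqref{good} can fail on $J_0$ only if $\bar f_\eta>1/\gamma$ throughout $J_0$, or if $\bar f_\eta<\gamma$ and $\bar f\ge5\gamma$ throughout $J_0$. In both cases,
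\[
\Bigl|\int_{J_0}(\bar f_\eta-\bar f)\Bigr|\ge\gamma|J_0| .
\]
The mean of this integral tends to zero, by the weak convergence of $F^{\underline A_n}$. Changing one column of $X_n$ changes the integral by $O(1/n)$, since $1_{J_0}*\rho_\eta$ has total variation at most two. The bounded differences inequality excludes both cases w.o.p. Thus \eqref{good} holds at $\eta_1$ w.o.p.

Now fix $x$. If $\eta'\in[\eta/2,\eta]$, then $\frac12\bar f_\eta\le\bar f_{\eta'}\le2\bar f_\eta$. Hence \eqref{good} at $\eta$ and \eqref{alt} at $\eta'$ imply \eqref{good} at $\eta'$. Descend from $\eta_1$ to a given $\eta$ through the values $2^j\eta<\eta_1$. The exceptional probabilities in Lemma \ref{dich}, used with $d+1$, sum to at most $M(e^{-\alpha\ell^2}+n^{-d})$.
\end{proof}

Theorem \ref{t1} used only part (i), so it is now available.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{t3}\textup{(ii)}]
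Choose $\gamma<1/2$ with $2\gamma\le\pi cf\le1/(2\gamma)$ on $J$, and take $\cK$ from Lemma \ref{dich}. We use case (II), with $\chi=1$ on $\cK$ and a correspondingly smaller cutoff parameter. Let $\eta=\kappa h_n^*$, so that $\ell^2=\kappa^2\log n$. Take $q=\lfloor\sqrt n\rfloor$ equally spaced points $x_j$ spanning the middle half of $J$. Put $z_j=x_j+\ii\eta$ and $y_j=\Delta(x_j,\eta)$. Write $Z_j,\varphi_j,\Gamma_j$ for the quantities defined above at $z_j$.

Let $\Omega$ be the event that, for every $j$, the event $\Omega_{z_j}$ occurs,
\[
|y_j|\le\gamma,\qquad m(z_j)\in\cK,\qquad|Z_j|\le1/2,
\]
and $[x_j+\eta,x_j+2\eta]$ contains at least $\frac c2\ell\min_Jf$ eigenvalues of $\underline A_n$. If $\kappa$ is large, then $P(\Omega^c)=O(n^{-200})$. This follows from Lemmas \ref{trunc}--\ref{entries}, \ref{tail} and \ref{dich}, part (i), and Theorem \ref{t1} with $K=1_{[-2,-1]}$. On $\Omega$, all the events $\Omega_{z_j}^*$ occur, and $\varphi_j=(1-Z_j^2)^{1/2}\ge1/2$.

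Let $(\lambda_k,u_k)$ be orthonormal eigenpairs of $\underline A_n$, and put $v_k=T_nYu_k$. By \eqref{blocks}, $G^{12}=\sum_kv_ku_k^T/(\lambda_k-z)$. Since $\partial_{i\mu}m_2=-2n^{-1}(G^{12}G^{22})_{i\mu}$, we obtain
\[
\Gamma_j(y_l)=-\frac{8\sigma^2\varphi_j\eta}{n^3}\sum_k\|v_k\|^2
\frac{(\lambda_k-x_j)(\lambda_k-x_l)}{|\lambda_k-z_j|^2|\lambda_k-z_l|^4}.
\]
For $j=l$, all terms have the same sign. If $\lambda_k\in J$, then $Q_{\lambda_k}(v_k,u_k)=0$, so $\|v_k\|\ge\alpha$ by \eqref{inc}. We retain the eigenvalues in $[x_j+\eta,x_j+2\eta]$. For $j\ne l$, we use
\[
|\lambda_k-z_j||\lambda_k-z_l|\ge\frac\eta2|x_j-x_l|,\qquad
\frac\eta n\sum_k\frac{\|v_k\|^2}{|\lambda_k-z_l|^2}=\Im m_1(z_l)\le M .
\]
Together with the first bound in \eqref{Gam}, these facts give, on $\Omega$,
\begin{equation}\label{cov}
\alpha_1\ell^{-2}\le-\Gamma_j(y_j)\le M\ell^{-2},\qquad
|\Gamma_j(y_l)|\le Mn^{-1/2}\quad(j\ne l),
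\end{equation}
where $\alpha_1>0$ does not depend on $\kappa$.

Set
\[
\theta=\frac{\log n}{40},\qquad t=\frac{\alpha_1}{80\kappa^2},\qquad\eps=\alpha_0t^2\kappa^2,
\]
with $\alpha_0$ from Lemma \ref{tail}. For large $\kappa$, both $t$ and $\eps$ are below one. Define
\[
w_j=\frac{e^{\theta y_j}}{\sum_le^{\theta y_l}},\qquad
\tilde w_j=\frac{w_j^2}{\sum_lw_l^2},\qquad
U=\frac1\theta\log\Bigl(q\sum_jw_j^2\Bigr).
\]
Then $U\le2\max_j|y_j|$ and $\partial U/\partial y_l=2(\tilde w_l-w_l)$. On $\Omega$, we have $w_j,\tilde w_j\le e^{4\theta}/q\le Mn^{-2/5}$.

Let $\psi:\R\to[0,1]$ be smooth, equal to one on $(-\infty,\eps]$ and to zero on $[2\eps,\infty)$. Put $\Psi_j=w_j\psi(U)$, so that
\[
\frac{\partial\Psi_j}{\partial y_l}=\theta w_j\psi(U)(1_{j=l}-w_l)+2w_j\psi'(U)(\tilde w_l-w_l).
\]
For $k=1,2$, the moduli of the $k$th order derivatives of $\Psi_j$ in $y$ sum to $O(\theta^kw_j)$. By \eqref{crude} and \eqref{der}, Lemma \ref{stein} applies at $z_j$ with $\Phi=w_j$ and $d_0=50$. By \eqref{cov}, on $\Omega$,
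\[
\Gamma_j(\Psi_j)=\theta w_j\psi(U)\Gamma_j(y_j)+O(w_j\theta n^{-2/5})\le w_j\bigl(-2t\psi(U)+o(1)\bigr).
\]
Summing Lemma \ref{stein} over $j$, and using $\sum_jw_j=1$ and $\ell\to\infty$, we get
\begin{equation}\label{low}
E\Bigl[1_\Omega\psi(U)\sum_jw_jZ_j\Bigr]\le-2tE[1_\Omega\psi(U)]+o(1).
\end{equation}

On the other hand, let $r_n$ be the proportion of indices with $|Z_j|>t$. By the Cauchy--Schwarz inequality,
\[
\Bigl|\sum_jw_jZ_j\Bigr|\le t+e^{\theta U/2}r_n^{1/2}.
\]
Lemma \ref{tail} gives $Er_n=O(n^{-\eps})$, while $e^{\theta U/2}\le n^{\eps/40}$ whenever $\psi(U)\ne0$. The left side of \eqref{low} is therefore at least $-tE[1_\Omega\psi(U)]-o(1)$. It follows that $E[1_\Omega\psi(U)]\to0$, and so $P(U\le\eps)\to0$. With probability tending to one, $\max_j|y_j|\ge\eps/2$. Since $\eps$ is a fixed positive multiple of $\kappa^{-2}$, this proves part (ii).
\end{proof}

\end{document}
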